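\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Remark}{Remark}

\title{Analyticity of the interface between two ideal fluids
of different densities in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

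\begin{document}
\maketitle

\begin{abstract}
We consider two incompressible irrotational ideal fluids of different densities
in $\R^2$, separated by an interface without surface tension. Kamotski and Lebeau
proved that a $C^{1,\nu}$ interface is $C^\infty$ near a point where the vortex
strength does not vanish, and analytic if the strength vanishes nowhere. We prove
that analyticity in space already holds under the local assumption, as was
expected. We then let the strength change sign, which it must do for any
nontrivial bubble of finite energy. The problem is no longer elliptic in this
case. We prove that a smooth closed or periodic interface is nevertheless
analytic in space and time, provided that the zeros of the strength are simple,
are not carried by the flow, and avoid an explicit sequence of resonances.
\end{abstract}

\section{Introduction}

We consider the inhomogeneous incompressible Euler equations in the plane:
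\begin{equation}\label{euler}
\left\{
\begin{array}{l}
\partial_t(\rho u)+\div(\rho u\otimes u)+\nabla p=\rho\,\bg,\\
\partial_t\rho+\div(\rho u)=0,\\
\div u=0 .
\end{array}
\right.
\end{equation}
The gravity $\bg$ is a constant vector, possibly zero. A moving curve $\Sigma(t)$
separates two regions $\Omega_\pm(t)$, in which $\curl u=0$ and the density takes
two constant values $\rho_\pm>0$, with $\rho_+\neq\rho_-$. This is the
Rayleigh--Taylor problem. The jump $\gamma$ of the tangential velocity across
$\Sigma(t)$ is called the vortex strength.

Sulem and Sulem \cite{SS} solved the Cauchy problem for analytic data, and Ebin
\cite{Ebin} showed that it is ill-posed in Sobolev spaces. The equations are in
fact elliptic in space-time where $\gamma\neq0$, so that a solution with some
regularity should be analytic. For equal densities this was proved by Lebeau
\cite{Lebeau} for closed curves, and by Wu \cite{WuICM,Wu} in a local form and at
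very low regularity. For different densities Kamotski and Lebeau \cite{KL}
obtained two results. A $C^{1,\nu}$ interface is $C^\infty$ near a point where the
strength does not vanish, and it is analytic if the strength vanishes nowhere on
the curve. Bardos and Lannes \cite[Theorem 6 and the remark following it]{BL}
record the expectation that the local result holds with analyticity in place of
$C^\infty$ regularity. Our first theorem confirms this.

\begin{Theorem}\label{intro1}
Let $u\in L^\infty_tL^2_{\rm loc}$ be a solution of the above problem. Assume that
near some point the space-time interface is of class $C^{1,\nu}$, $\nu>0$, and
$|\gamma|$ is bounded from below by a positive constant. Then near this point the
curves $\Sigma(t)$ and the two traces of the velocity are real analytic in space,
uniformly in time.
\end{Theorem}

Nothing is assumed about the rest of the interface. Its influence may be very
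rough in time, and when $\rho_+\neq\rho_-$ it enters the equation for $\gamma$
through a time derivative. This difficulty is absent from the Birkhoff--Rott
equation studied in \cite{Wu}.

All the regularity results above stop at the zeros of $\gamma$, and Wu
\cite[Section 4]{WuICM} asked, in the case of equal densities, whether the lower
bound on the strength can be relaxed. Zeros are present in the most classical
situations. For a closed interface with finite kinetic energy, and for a periodic
interface between fluids at rest at infinity, the integral of $\gamma$ is zero.
The global theorem of \cite{KL} therefore never applies to these flows. Our second
theorem goes through the zeros. We denote by $\partial_\ell$ and $\partial_n$ the
unit tangential and normal derivatives, and by $p_\pm$ the pressures in the two
fluids.

\begin{Theorem}\label{intro2}
Consider a $C^\infty$ solution with a closed or periodic interface. Assume that at
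an interior time $t_0$, at every zero of $\gamma$,
\[
\partial_\ell\gamma\neq0,\qquad \partial_\ell p\neq0,\qquad
\frac{\partial_np_+\,\partial_np_-}{(\partial_\ell p)^2}\notin\{1,9,25,49,\dots\}.
\]
Then the interface and the traces of the velocity are real analytic in space and
time for $t$ close to $t_0$.
\end{Theorem}

The odd squares have the following origin. At high frequency a normal displacement
of the interface is governed by the operator
\[
\rho_+X_+^2+\rho_-X_-^2+a\,|D_\ell|,\qquad a:=\partial_np_+-\partial_np_- ,
\]
where $X_\pm$ are the material derivatives of the two fluids. These two vector
fields coincide at a zero of $\gamma$, but the baroclinic production of vorticity
makes their bracket nonzero. The operator is then of Grushin type, and the Taylor
coefficient $a$ competes with the eigenvalues of a harmonic oscillator. For linear
equations this mechanism goes back to Grushin \cite{Grushin} and to Boutet de
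Monvel and Tr\`eves \cite{BT}. The corresponding analytic theory is due to
Tartakoff \cite{Tartakoff} and Tr\`eves \cite{Treves}, and a nonlinear model was
treated in \cite{TZ}. Here the equation is nonlocal, and the place where it
degenerates is itself unknown.

In both proofs we move the solution by a family of changes of variables with
compact support, and we bound its iterated derivatives with respect to the
parameter by induction, using a single linear estimate. This device is Angenent's
parameter trick \cite{Angenent}, in the localized form of Escher, Pr\"uss and
Simonett \cite{EPS}. It was applied to a Grushin structure with a fixed degenerate
set by Koch, R\"uland and Shi \cite{KRS}. For Theorem \ref{intro2} the main point
is to choose changes of variables that preserve the time slices and the Grushin
structure of the solution, without losing derivatives.

Theorems \ref{intro1} and \ref{intro2} follow from Theorems \ref{local} and
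\ref{global}, stated in Section \ref{statements}.

\section{The interface and the zeros of its strength}

We identify $\R^2$ with $\mathbb{C}$, so that $\bar u$ is holomorphic in
$\Omega_\pm(t)$. The interface is parametrized by $z(t,\alpha)$, with $\Omega_+$ on
the left. We set
\[
\tau=e^{i\theta}:=\frac{z_\alpha}{|z_\alpha|},\qquad n:=i\tau,\qquad
\partial_\ell:=\frac1{|z_\alpha|}\partial_\alpha .
\]
The traces of $u$ are denoted by $u_\pm$, jumps by $[f]:=f_+-f_-$, and
$\gamma:=[u]\cdot\tau$. We start with the jump relations at low regularity, see
also \cite{SS} and \cite[Section 3.2]{BL}.

\begin{Lemma}\label{jump}
Let $u\in L^\infty_tL^2$ be a weak solution near a point of the interface
$\{y=h(t,x)\}$, where $h$ is $C^{1,\nu}$ in $(t,x)$ and $0<\nu<1$. In a smaller
neighborhood $u(t,\cdot)$ is bounded in $C^{0,\nu}(\overline{\Omega_\pm(t)})$,
uniformly for almost every $t$. Moreover, with $z=\alpha+ih(t,\alpha)$ and
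$w_\pm=\bar u_\pm$, there is a Lipschitz function $\Psi$ such that
\begin{equation}\label{RH}
\begin{gathered}
\Im\big((\bar w_\pm-z_t)\bar z_\alpha\big)=0,\qquad
\Psi_\alpha=[\rho\Re(wz_\alpha)],\\
\Psi_t=\big[\rho\big(\Re(wz_t)-\tfrac12|w|^2+\bg\cdot z\big)\big].
\end{gathered}
\end{equation}
These relations are preserved by smooth changes of parameter
$\alpha\mapsto\phi(t,\alpha)$.
\end{Lemma}

\begin{proof}
For almost every $t$ the stream function is in $H^1$ and is harmonic on each side.
Since $\rho_+\neq\rho_-$, the mass equation says that the $x$-derivative of its
trace is $h_t$, which is the first relation. The boundary Schauder estimate for
Dirichlet data of class $C^{1,\nu}$ in a $C^{1,\nu}$ domain
\cite[Section 8.11]{GT} gives the bound on $u$. Now test the momentum equation
with $\nabla^\perp\varphi$, where $\varphi$ does not depend on $y$ near the
interface, and integrate by parts on each side using
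$\div(u\otimes u)=\nabla|u|^2/2$. The result is that the form
\[
\big[\rho\big(\Re(w\,dz)+(\bg\cdot z-\tfrac12|w|^2)\,dt\big)\big]
\]
is closed on the interface. We let $\Psi$ be a primitive. The invariance is clear
from this expression.
\end{proof}

Holomorphy will be expressed by the Cauchy integral. For a Jordan curve $Z$
parametrized by $\T:=\R/2\pi\mathbb{Z}$ we set
\[
\cC_Zw(\alpha):=\frac1{2\pi i}\int_\T
\frac{w(\alpha')-w(\alpha)}{Z(\alpha')-Z(\alpha)}\,Z'(\alpha')\,d\alpha' .
\]
Traces of functions holomorphic inside the curve are characterized by $\cC_Zw=0$.
If $Z$ is counterclockwise, traces of functions holomorphic outside, with limit
$c$ at infinity, are characterized by $\cC_Zw+w=c$.

Let $\cH$ be the Hilbert transform in $\alpha$, with symbol $-i\sgn\xi$. We call
\emph{smoothing} an operator that acts at each fixed time by a kernel which is
smooth in $(t,\alpha,\alpha')$. The commutator of $\cH$ with a smooth function is
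smoothing, and so is $\cH^2+1$. For smooth $Z$,
\begin{equation}\label{flat}
\cC_Z=\tfrac12(i\cH\mp1)+\text{a smoothing operator},
\end{equation}
with the upper sign when $Z$ is counterclockwise.

\begin{Definition}[Smooth solutions]
A smooth solution is a solution for which $z$ and $u_\pm$ are $C^\infty$ in
$(t,\alpha)$, $z(t,\cdot)$ is an embedding, $u$ tends to a time independent
constant $u_\infty$ at infinity in $\Omega_-$, and one of the following holds.
\begin{enumerate}[(i).]
\item The interface is closed and $\Omega_+$ is bounded.
\item We have $z(t,\alpha+2\pi)=z(t,\alpha)+2\pi$, and $u$ is bounded and
$2\pi$-periodic in $x$.
\end{enumerate}
In the second case $\cC_z$ stands for $\cC_{e^{iz}}$.
\end{Definition}

For a smooth solution there are real functions $b_\pm$ with
$u_\pm=z_t+b_\pm z_\alpha$. The material derivatives along the interface are
$X_\pm:=\partial_t+b_\pm\partial_\alpha$, and $\gamma=[b]\,|z_\alpha|$. The
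following system holds with $\kappa=1$:
\begin{subequations}\label{sys}
\begin{align}
&X_\pm z=\kappa u_\pm,\label{s1}\\
&X_\pm\theta=\kappa\Im(\partial_\alpha u_\pm/z_\alpha),\label{s2}\\
&\Re\big(e^{-i\theta}(\rho_+X_+u_+-\rho_-X_-u_--\kappa[\rho]\bg)\big)=0,\label{s3}\\
&\Im\big(e^{-i\theta}(X_-u_+-X_+u_-)\big)=0,\label{s4}\\
&\cC_z\bar u_+=0,\qquad \cC_z\bar u_-+\bar u_-=\bar u_\infty .\label{s5}
\end{align}
\end{subequations}
Indeed \eqref{s2} is obtained by differentiating \eqref{s1} in $\alpha$, and
\eqref{s4} holds because the bracket of $X_-$ and $X_+$ is a multiple of
$\partial_\alpha$. Equation \eqref{s3} comes from the continuity of the pressure,
which gives
\begin{equation}\label{taylor}
\rho_+X_+u_+-\rho_-X_-u_--[\rho]\bg=-[\nabla p]=-a\,n,\qquad a:=[\partial_np].
\end{equation}
The sign is such that $a>0$ when the light fluid rests on top of the heavy one.
The system is redundant, and we shall use this. The factor $\kappa$ will appear
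when we change the time variable.

At a zero of $\gamma$ the fields $X_+$ and $X_-$ coincide, and we write $D_t\gamma$
for the common value of $X_\pm\gamma$.

\begin{Definition}[Nondegenerate zeros]\label{nondeg}
A zero of $\gamma$ is nondegenerate if at this point
\[
\partial_\ell\gamma\neq0,\qquad D_t\gamma\neq0,\qquad
a\neq(2l+1)\sqrt{\rho_+\rho_-}\,|D_t\gamma|\quad\text{for all } l=0,1,2,\dots
\]
\end{Definition}

\begin{Remark}\label{pressure}
At a zero we have $X_+u_+-X_-u_-=(D_t\gamma)\tau$. By Euler's equations this reads
\[
D_t\gamma=(\rho_-^{-1}-\rho_+^{-1})\,\partial_\ell p,\qquad
\partial_np_+/\rho_+=\partial_np_-/\rho_- .
\]
Hence $D_t\gamma\neq0$ if and only if $\partial_\ell p\neq0$, and in this case
\[
\frac{a^2}{\rho_+\rho_-(D_t\gamma)^2}
=\frac{\partial_np_+\,\partial_np_-}{(\partial_\ell p)^2}.
\]
\end{Remark}

\section{Statement of the results}\label{statements}

\subsection{Away from the zeros}

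\begin{Theorem}\label{local}
Under the assumptions of Lemma \ref{jump}, suppose that $|\gamma|\geq\gamma_0>0$
almost everywhere near the point $(t_0,x_0)$. Then there are $C>0$ and a
neighborhood of $(t_0,x_0)$ in which, for almost every $t$, all $x$ and all
$k\geq0$,
\[
|\partial_x^kh(t,x)|+|\partial_x^ku_+(t,x)|+|\partial_x^ku_-(t,x)|\leq C^{k+1}k!\,.
\]
\end{Theorem}

This is the precise form of Theorem \ref{intro1}. Since $h$ is continuous, its
bounds hold for every $t$. No continuity of $\gamma$ is assumed, and none can be
deduced in the time variable. Indeed, for vertical gravity, a flat interface with
$u=(U_\pm(t),0)$ on the two sides is a solution as soon as $[\rho U]$ is constant,
and $U_+$ may be any bounded measurable function.

\subsection{Through the zeros}

\begin{Theorem}\label{global}
Consider a smooth solution on an open time interval containing $t_0$, and assume
that all the zeros of $\gamma(t_0,\cdot)$ are nondegenerate. Then, for $t$ close
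to $t_0$, the space-time interface is a real analytic surface and $u_\pm$ are real
analytic functions on it.
\end{Theorem}

Theorem \ref{intro2} follows from Theorem \ref{global} and Remark \ref{pressure}.
Observe that no resonance occurs at a zero where $a\leq0$, in particular where the
interface is unstable in the sense of Rayleigh and Taylor.

\subsection{A few remarks about the assumptions}

The hypothesis of Theorem \ref{global} is an open condition on the state at time
$t_0$. Thus a nondegenerate state that is not analytic is never reached at an
interior time by a smooth solution, and a smooth solution that starts from a
nondegenerate state is analytic for all small positive times.

Some condition on the zeros is needed, since for $\bg=0$ any curve between two
fluids at rest is a solution. We do not claim that each condition of Definition
\ref{nondeg} is necessary for the nonlinear problem. Theorem \ref{global} does not
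cover zeros that are carried by the flow, such as the tip of a mirror symmetric
bubble. For the same reason it says nothing about zeros when $\rho_+=\rho_-$.
Finally, it starts from $C^\infty$ solutions, and we have not looked for the
minimal regularity near the zeros.

\section{Proof of Theorem \ref{local}}

\subsection{Zooming in}

After a translation, a rotation and a Galilean transformation, we may assume that
$(t_0,x_0)=(0,0)$ and that $h$, $h_t$ and $h_x$ vanish there. By the analytic
inverse function theorem these changes do not affect the conclusion. We then
replace $u$, $h$ and $\bg$ by $u(\eps t,\eps z)$, $\eps^{-1}h(\eps t,\eps x)$ and
$\eps\bg$, where $\eps$ will be chosen small.

Fix $\sigma\in(0,\nu)$ and introduce the spaces
\[
\A:=L^\infty\big((-1,1);C^{0,\sigma}(\T)\big),\qquad
\A^1:=\{f\in\A:\ f_t,f_\alpha\in\A\}.
\]
Let $Z^0_\pm$ be smooth Jordan curves contained in $\{\pm y\geq0\}$, with
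$Z^0_\pm(\alpha)=\alpha$ for $|\alpha|\leq1$. The first is counterclockwise and the
second is clockwise. Put
\[
Z_\pm(t,\alpha):=Z_\pm^0(\alpha)+ih(t,\Re Z^0_\pm(\alpha)),\qquad
w_\pm:=\bar u(t,Z_\pm),
\]
the values of $u$ being taken from $\Omega_\pm$. Then $\cC_{Z_\pm}w_\pm=0$, and
\eqref{RH} holds for $|\alpha|\leq1$, where $Z_+=Z_-=z$. Let
$U_\pm(t):=\Re w_\pm(t,0)$. By Lemma \ref{jump}, as $\eps\to0$,
\begin{equation}\label{zoom}
\|Z_\pm-Z^0_\pm\|_{\A^1}+\|w_\pm-U_\pm\|_\A+|\bg|\longrightarrow0,
\end{equation}
and there is $M$, independent of small $\eps$, such that almost everywhere
\begin{equation}\label{M}
|U_\pm|\leq M,\qquad |U_+-U_-|\geq M^{-1}.
\end{equation}

\subsection{Sliding along the interface}

Let $0<\delta<1/2$ and let $\chi\in C_c^\infty((-\delta,\delta)^2)$ be equal to $1$
near the origin. Let $\cE$ be the space of the
\[
V=(\eta,\psi,v_+,v_-)\in\A^1\times\A^1\times\A\times\A
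\]
that vanish outside $[-\delta,\delta]^2$, with $\eta$ and $\psi$ real. We define
$G(s,V)$ as the list of the residuals of \eqref{RH} and of $\cC_{Z_\pm}w_\pm=0$,
when $Z_\pm$, $\Psi$ and $w_\pm$ are replaced by
\[
Z_\pm+s\chi+i\eta,\qquad \Psi+\psi,\qquad w_\pm+v_\pm .
\]
The residuals of \eqref{RH} are computed for $|\alpha|\leq1$. They vanish for
$|\alpha|>\delta$ and we extend them by zero. Since $\A$ is an algebra, Lemma
\ref{cauchy}(i) in Appendix B shows that $G$ is analytic near the origin of
$\R\times\cE$, with components in $\A$.

For small real $s$ let $V_s$ be the difference between the values of
$(h,\Psi,w_+,w_-)$ at $(t,\alpha+s\chi(t,\alpha))$ and at $(t,\alpha)$. The
equations are invariant under changes of parameter, so that
\begin{equation}\label{fam1}
G(s,V_s)=0 .
\end{equation}
The map $s\mapsto V_s$ is continuous in $\cE$, because $\sigma<\nu$.

\subsection{The frozen system}

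Let $L_0$ be given by the same formula as $D_VG(0,0)$, with $(Z_\pm,w_\pm,\bg)$
replaced by $(Z^0_\pm,U_\pm,0)$. Write $v_\pm=T_\pm-iN_\pm$. Since $\cC_Z$
annihilates constants for every $Z$, the components of $L_0V$ are
\[
N_\pm-\eta_t-U_\pm\eta_\alpha,\qquad \psi_\alpha-[\rho T],\qquad
\psi_t+[\rho UT],\qquad \cC_{Z^0_\pm}v_\pm .
\]

\begin{Lemma}\label{frozen}
There are $\delta$ and $C$, depending on $U_\pm$ only through the constant $M$ in
\eqref{M}, such that $\|V\|_\cE\leq C\|L_0V\|_\A$ for all $V\in\cE$.
\end{Lemma}

\begin{proof}
Denote by $O$ any function whose norm in $\A$ is at most
$C(\|L_0V\|_\A+\delta\|V\|_\cE)$. A smoothing operator applied to $T_\pm$ or
$N_\pm$ gives $O$, because the support has length $2\delta$. Hence \eqref{flat}
yields $T_\pm=\pm\cH N_\pm+O$. Set
\[
\hat\rho:=\rho_++\rho_-,\qquad b:=\frac{\rho_+U_++\rho_-U_-}{\hat\rho},\qquad
k:=\frac{\rho_+\rho_-}{\hat\rho}(U_+-U_-)^2 .
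\]
We eliminate $T_\pm$ and $N_\pm$, using $\sum\rho_\pm(U_\pm-b)=0$ and
$\sum\rho_\pm(U_\pm-b)^2=k$, and obtain
\begin{equation}\label{22}
(\partial_t+b\partial_\alpha)\eta+\hat\rho^{-1}|D_\alpha|\psi=O,\qquad
(\partial_t+b\partial_\alpha)\psi+k|D_\alpha|\eta=O .
\end{equation}
It suffices to deduce that $\eta_\alpha,\psi_\alpha=O$. Indeed \eqref{22} then
controls the time derivatives, the condition on the support controls $\eta$ and
$\psi$, and $N_\pm,T_\pm=O$. The lemma follows for small $\delta$.

A time dependent translation in $\alpha$ is an isometry of $\A$ and reduces us to
$b=0$. By the Littlewood--Paley characterization of $C^{0,\sigma}$ and by scaling,
it is enough to prove the following. Let $Y=(Y_1,Y_2)$ be real, bounded and
Lipschitz on $\R^2$, compactly supported in $t$, with spectrum in $\alpha$ contained
in $\{1/2\leq|\xi|\leq2\}$. If
\[
\partial_tY+|D_\alpha|\big(\hat\rho^{-1}Y_2,\ k(t)Y_1\big)=F,
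\]
where $k$ is measurable and lies between two positive constants, then
$\|Y\|_{L^\infty}\leq C\|F\|_{L^\infty}$.

Suppose first that $Y$ and $F$ are bounded with values in $L^2(\R)$, with spectrum
in $\{1/4\leq|\xi|\leq3\}$. The function $q(t):=-\int Y_1Y_2\,d\alpha$ satisfies
\[
q'\geq c\|Y\|_{L^2}^2-C\|F\|_{L^2}^2,\qquad |q|\leq\|Y\|^2_{L^2}.
\]
Multiply by $e^{-c|t-t_1|/2}$ and integrate in $t$. This bounds
$\int e^{-c|t-t_1|/2}\|Y\|^2_{L^2}\,dt$ by $C\sup_t\|F\|^2_{L^2}$, for every $t_1$.
As $\|\partial_tY\|_{L^2}\leq C(\|Y\|_{L^2}+\|F\|_{L^2})$, we get
\begin{equation}\label{L2}
\sup_t\|Y\|_{L^2}\leq C\sup_t\|F\|_{L^2}.
\end{equation}

In the general case let $\omega(\alpha):=\omega_0(\lambda(\alpha-\alpha_1))$, where
$0<\lambda\leq1/4$ and $\omega_0$ is a real Schwartz function with spectrum in
$[-1,1]$ and $\omega_0(0)=1$. Multiplication by $\omega$ does not change the sign
of the frequencies of $Y$, so that
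$|D_\alpha|(\omega Y)=\omega|D_\alpha|Y+\omega'\cH Y$. Moreover
$\|\cH Y\|_{L^\infty}\leq C\|Y\|_{L^\infty}$. Bernstein's inequality and
\eqref{L2}, applied to $\omega Y$, give
\[
|Y(t,\alpha_1)|\leq C\lambda^{-1/2}\|F\|_{L^\infty}+C\lambda^{1/2}\|Y\|_{L^\infty}.
\]
We take the supremum over $(t,\alpha_1)$ and choose $\lambda$ small.
\end{proof}

\subsection{Conclusion}

Fix $\delta$ as in Lemma \ref{frozen}. By \eqref{zoom}, \eqref{M} and Lemma
\ref{cauchy}(i), the operator norm of $D_VG(0,0)-L_0$ tends to zero with $\eps$. We
fix $\eps$ so small that $D_VG(0,0)$ is bounded from below. By \eqref{fam1} and
Lemma \ref{implicit} in Appendix A, the map $s\mapsto V_s$ is analytic with values
in $\cE$, and therefore in $L^\infty$. Where $\chi=1$ this says that
$s\mapsto(h,w_+,w_-)(t,\alpha+s)$ is the sum of a power series, with uniform radius
and bounds. Theorem \ref{local} is proved.

\section{Proof of Theorem \ref{global}}

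We take $t_0=0$. We first prove analyticity in time, in a suitable
parametrization, and then deduce analyticity in space.

\subsection{Pinning the zeros}

The zeros of $\gamma(0,\cdot)$ are simple. Hence on a small interval $J\ni0$ the
zeros of $\gamma$ form finitely many smooth curves, and we choose the
parametrization so that these are the lines $\Gamma_j:=J\times\{\alpha_j\}$. Let
$\Gamma$ be their union, which may be empty. On $\Gamma$ we have $b_+=b_-$ and
$D_t\gamma=b_+\partial_\alpha\gamma\neq0$. A time dependent dilation of the
parameter near each $\alpha_j$ then gives
\[
b_\pm=c_j\in\{-1,1\}\quad\text{on }\Gamma_j .
\]

From now on $x:=c_j(\alpha-\alpha_j)$ and $y:=t-x$ denote local coordinates near
$\Gamma_j$. Writing $c_jb_\pm=1+xe_\pm$, we have
\begin{equation}\label{grushin}
X_\pm=(1+xe_\pm)\partial_x-e_\pm\,x\partial_y,\qquad
|e_+-e_-|=\frac{|D_t\gamma|}{|z_\alpha|}\neq0\quad\text{on }\Gamma_j .
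\end{equation}
Near $\Gamma_j$ the fields $X_\pm$ thus generate the same module over the smooth
functions as $\partial_x$ and $x\partial_y$. Away from $\Gamma$ they generate all
vector fields.

Let $I:=(-\delta,\delta)\Subset J$. For $k=0,1,2$ we denote by $\|f\|_{S_k}$
(respectively $\|f\|_{E_k}$) the sum of the norms in $L^2(J\times\T)$ (respectively
$H^8(J\times\T)$) of all the derivatives of $f$ of order at most $k$ along $X_+$ and
$X_-$. Commuting derivatives shows that $\|f\|_{E_k}$ is equivalent to
$\sum_{|\mu|\leq8}\|\partial^\mu f\|_{S_k}$. The space $E_k$ is the completion of
$C_c^\infty(I\times\T)$. It is an algebra, stable under multiplication by smooth
functions. Constants do not depend on small $\delta$, unless a cut-off function is
involved.

For functions $p=(p_j)$ and $q=(q_j)$ of one variable we define
\[
\cP(p,q):=\sum_j\chi_1(x)\,e^{-x^2\langle D_y\rangle}\big(p_j(y)+xq_j(y)\big),
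\]
where $\chi_1$ has small support and equals $1$ near $0$. On $\Gamma_j$ we have
$\cP(p,q)=p_j$ and $X_+\cP(p,q)=q_j$.

\begin{Lemma}\label{spaces}
\begin{enumerate}[(i).]
\item We have $\|f\|_{H^{1/2}}\leq C\|f\|_{S_1}$ and $\|f\|_{H^1}\leq C\|f\|_{S_2}$
for $f\in C_c^\infty(J\times\T)$. We have
$\|f\|_{E_k}\leq C\delta\|f\|_{E_{k+1}}$ for $f\in E_{k+1}$ and $k=0,1$.
\item If $\beta\in E_1$ vanishes on $\Gamma$, then
$\|\beta\partial_\alpha f\|_{E_k}\leq C\|\beta\|_{E_1}\|f\|_{E_{k+1}}$ for $k=0,1$.
\item The trace on $\Gamma$ is bounded from $E_1$ to $H^{8+1/4}$ and from $E_2$ to
$H^{8+3/4}$. For $\tilde\chi\in C_c^\infty(I)$ the operator $\tilde\chi(t)\cP$ is
bounded from $H^{8+3/4}\times H^{8+1/4}$ to $E_2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Near $\Gamma$ use
$\||D_y|^{1/2}f\|_{L^2}^2\leq2\|\partial_xf\|_{L^2}\|x\partial_yf\|_{L^2}$ and the
fact that $\partial_y$ is the bracket of $\partial_x$ and $x\partial_y$. The last
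estimate is Poincar\'e's inequality along the trajectories of $X_+$.

(ii) Let $k=0$ and take $|\mu|\leq8$ derivatives of the product. If none falls on
$\beta$, use $|\beta|\leq C\|\beta\|_{C^1}|b_+-b_-|$ and
$(b_+-b_-)\partial_\alpha=X_+-X_-$. The other terms are products of derivatives of
$\nabla\beta$ and of $\partial_\alpha f$, with at most $7$ derivatives in all, and
are bounded by $C\|\beta\|_{H^8}\|f\|_{H^8}$. For $k=1$ write
\[
X_\pm(\beta\partial_\alpha f)=(X_\pm\beta)\partial_\alpha f
+\beta\partial_\alpha X_\pm f-\beta(\partial_\alpha b_\pm)\partial_\alpha f,
\]
and use the case $k=0$ together with $\|\partial_\alpha f\|_{E_0}\leq C\|f\|_{E_2}$.

(iii) Take the Fourier transform in $y$, and let $\lambda$ be the symbol of
$\langle D_y\rangle$. The trace estimates follow from (i) and from
\[
|\hat f(0)|^2\leq C\big(\lambda^{1/2}\|\hat f\|_{L^2_x}^2
+\lambda^{-1/2}\|\partial_x\hat f\|^2_{L^2_x}\big).
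\]
The norms of $e^{-\lambda x^2}$ and $xe^{-\lambda x^2}$ in $L^2_x$ are
$C\lambda^{-1/4}$ and $C\lambda^{-3/4}$. Each application of $\partial_x$ or
$x\partial_y$ costs $\lambda^{1/2}$, and each $\partial_y$ costs $\lambda$. This
gives the bound on $\cP$.
\end{proof}

\subsection{Shifting the time, with the zeros pinned}

Let $\chi,\tilde\chi\in C_c^\infty(I)$, with $\chi=1$ near $0$ and $\tilde\chi=1$
near the support of $\chi$. Let $\cE$ be the space of the
\[
V=(\dot z,\dot\theta,\dot u_\pm,\dot b_\pm)\in E_2\times E_1\times E_2^2\times E_1^2,
\]
with $\dot\theta$ and $\dot b_\pm$ real, such that, for $\zeta:=\Re(\dot z/z_\alpha)$,
\begin{equation}\label{gauge}
\dot b_\pm=0\ \text{ and }\ \dot u_+=\dot u_-\ \text{ on }\Gamma,\qquad
\zeta=\tilde\chi\,\cP\big(\zeta|_\Gamma,\,X_+\zeta|_\Gamma\big).
\end{equation}
By Lemma \ref{spaces}(iii) this is a closed subspace.

Let $G(s,V)$ be the residual of the system \eqref{sys} with
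$\kappa=1+s\chi'(t)$, when $(z,\theta,u_\pm,b_\pm)$ is increased by $V$. Here
$\theta$ and $b_\pm$ are independent unknowns, and $X_\pm$ becomes
$X_\pm+\dot b_\pm\partial_\alpha$. We measure the residuals of
\eqref{s1}--\eqref{s5} in
\begin{equation}\label{target}
E_1,\quad E_0,\quad E_1,\quad E_1,\quad E_2
\end{equation}
respectively. Then $G$ is analytic near the origin of $\R\times\cE$. This follows
from Lemma \ref{spaces}(ii) for the transport terms, from Lemma \ref{spaces}(i) for
the right hand side of \eqref{s2}, and from Lemma \ref{cauchy}(iii) for \eqref{s5}.

We now construct a family of zeros of $G$. Compose $z$, $\theta$ and $u_\pm$ with a
diffeomorphism
\[
\Phi_s(t,\alpha)=\big(t+s\chi(t),\ \phi_s(t,\alpha)\big),
\]
and replace $b_\pm$ by
\begin{equation}\label{newb}
\frac{\kappa\,b_\pm\circ\Phi_s-\partial_t\phi_s}{\partial_\alpha\phi_s}.
\end{equation}
By the chain rule the result solves \eqref{sys}, whatever $\phi_s$ is. The first
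two conditions in \eqref{gauge} hold provided that
\begin{equation}\label{jet}
\phi_s=\alpha_j\quad\text{and}\quad\partial_\alpha\phi_s=\kappa\qquad\text{on }\Gamma_j .
\end{equation}

To meet the third one as well, choose a smooth function $\chi_0$ on $\T$ with
$\chi_0(\alpha_j)=0$ and $\chi_0'(\alpha_j)=1$. Then
$\phi_s^0:=\alpha+s\chi'(t)\chi_0(\alpha)$ satisfies \eqref{jet}. Put
\[
\Theta_s(t,\alpha,\alpha'):=\Re\frac{z(t+s\chi(t),\alpha')-z(t,\alpha)}{z_\alpha(t,\alpha)},
\qquad \zeta_s^0:=\Theta_s(t,\alpha,\phi_s^0),
\]
and $\zeta_s:=\tilde\chi\,\cP(\zeta_s^0|_\Gamma,X_+\zeta^0_s|_\Gamma)$. The function
$\zeta_s^0$ vanishes when $t$ is outside the support of $\chi$. Therefore
$\zeta_s-\zeta_s^0$ vanishes on $\Gamma$ together with its gradient. Since
$\partial_{\alpha'}\Theta_0=1$ at $\alpha'=\alpha$, for small $s$ the equation
$\Theta_s(t,\alpha,\phi_s)=\zeta_s$ defines $\phi_s$, smooth in $(s,t,\alpha)$ and
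close to $\alpha$. It agrees with $\phi^0_s$ to first order on $\Gamma$, so that
\eqref{jet} holds, and it equals $\alpha$ outside the support of $\tilde\chi$.

Subtracting the original solution, we obtain a continuous family $V_s\in\cE$ with
\begin{equation}\label{fam2}
V_0=0,\qquad G(s,V_s)=0 .
\end{equation}

\subsection{The linear estimate}

Let $\cL$ be the linearization of \eqref{sys} at the given solution, with
$\kappa=1$. Its coefficients are smooth, so it is bounded from
$E_2\times E_1\times E_2^2\times E_1^2$ to the spaces \eqref{target} without the
conditions \eqref{gauge}. Its restriction to $\cE$ is $D_VG(0,0)$. We first treat
normal displacements.

\begin{Lemma}\label{key}
If $\delta$ is small enough, then for all real $\eta\in E_2$ and
$\vartheta,\beta_\pm\in E_1$, and all $v_\pm\in E_2$,
\[
\|\eta\|_{E_2}+\|\vartheta\|_{E_1}+\|v_\pm\|_{E_2}+\|\beta_\pm\|_{E_1}
\leq C\|\cL(\eta n,\vartheta,v_\pm,\beta_\pm)\| .
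\]
\end{Lemma}

\begin{proof}
By density we may assume that all the functions are smooth. We write $f=O(B)$ if
the norm of $f$ in the space $B$ is at most
\[
C\big(\|\cL(\eta n,\vartheta,v_\pm,\beta_\pm)\|+\|\eta\|_{E_1}
+\|\vartheta\|_{E_0}+\|v_+\|_{E_1}+\|v_-\|_{E_1}\big).
\]
By Lemma \ref{spaces}(i) it suffices to prove that $\eta,v_\pm=O(E_2)$ and
$\vartheta,\beta_\pm=O(E_1)$. We set $v_\pm=(T_\pm+iN_\pm)\tau$.

\medskip
\noindent\emph{Step 1: the linearized equations.}
Equation \eqref{s1} gives $X_\pm(\eta n)+\beta_\pm z_\alpha=O(E_1)$. The normal
component shows that $\eta=O(E_2)$, and the tangential one that
$\beta_\pm=O(E_1)$. In particular $\partial_\alpha\eta=O(E_0)$. Using
\eqref{taylor} and Lemma \ref{cauchy}(iii), the other equations become
\begin{align}
&X_\pm\vartheta-\partial_\ell N_\pm=O(E_0),\label{l2}\\
&\rho_+X_+T_+-\rho_-X_-T_--a\vartheta=O(E_1),\label{l3}\\
&X_-N_+-X_+N_--d\,\vartheta=O(E_1),\label{l4}\\
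&\cC_z\bar v_+=O(E_2),\qquad \cC_z\bar v_-+\bar v_-=O(E_2),\label{l5}
\end{align}
where $d:=(X_-u_+-X_+u_-)\cdot\tau$ is a smooth function.

\medskip
\noindent\emph{Step 2: the smoothing terms.}
A smoothing operator $R$ gains nothing in time, so these terms need an argument.
Let
\[
|f|_k:=\sum_{j\leq8+k}\|\partial_t^jf\|_{L^2_tH^{-k}_\alpha}.
\]
Then $\|Rf\|_{H^{8+k}}\leq C|f|_k$. Since
$\partial_t=X_\pm-b_\pm\partial_\alpha$, we also have $|f|_k\leq C\|f\|_{E_k}$. In
particular $R$ is bounded on $E_k$, and so is $\cH$, whose commutators with $X_\pm$
are smoothing.

We claim that $|v_\pm|_2=O(\R)$. We already have $|v_\pm|_1=O(\R)$. Equation
\eqref{l2} expresses $\partial_t\vartheta$ by means of $\partial_\alpha\vartheta$
and $\partial_\alpha N_+$, whence $|\vartheta|_1=O(\R)$. Apply $\partial_t^9$ to
\eqref{l3} and \eqref{l4}, and $\partial_t^{10}$ to \eqref{l5}. By \eqref{flat} the
time derivatives of $\cC_z$ are smoothing. For $f_\pm:=\partial_t^{10}v_\pm$ we
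find that
\[
\Re(\bar\tau[\rho f]),\qquad\Im(\bar\tau[f]),\qquad \cC_z\bar f_+,\qquad
\cC_z\bar f_-+\bar f_-
\]
are all $O(L^2_tH^{-2}_\alpha)$. Lemma \ref{transmission} in Appendix B, applied at
each time, proves the claim.

Consequently any smoothing operator applied to $T_\pm$ or $N_\pm$ gives
$O(H^{10})$, and hence $O(E_2)$. From \eqref{l5} and \eqref{flat} we get
\begin{equation}\label{TN}
T_\pm=\pm\cH N_\pm+O(E_2).
\end{equation}
We insert this in \eqref{l3} and apply $-\cH$, to obtain
\begin{equation}\label{l6}
\rho_+X_+N_++\rho_-X_-N_-+\cH(a\vartheta)=O(E_1).
\end{equation}

\medskip
\noindent\emph{Step 3: the angle.}
Introduce
\[
\Delta:=\rho_+X_+^2+\rho_-X_-^2,\qquad Pf:=-\Delta f-\partial_\ell\cH(af).
\]
Apply $\partial_\ell$ to \eqref{l6} and use \eqref{l2}. The commutator of
$\partial_\ell$ and $X_\pm$ is a multiple of $\partial_\alpha$, so that
\[
P\vartheta=X_+f_++X_-f_-+\partial_\alpha f+f',\qquad
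f_\pm,f'=O(E_0),\quad f=O(E_1).
\]
Let $\|\cdot\|_{S_1^*}$ be the norm dual to $\|\cdot\|_{S_1}$ on
$C_c^\infty(J\times\T)$. The fields $X_\pm$ map $L^2$ to $S_1^*$. By Lemma
\ref{spaces}(i), $\partial_\alpha$ maps $S_1$ to $S_1^*$. For $|\mu|\leq8$ the
commutator of $\partial^\mu$ and $P$ has the form $X_+A_++X_-A_-+A$, where $A_\pm$
and $A$ are bounded from $H^8$ to $L^2$. Therefore
$P\partial^\mu\vartheta=O(S_1^*)$. Lemma \ref{subell} in Appendix C, which is the
only place where the absence of resonance is used, gives $\vartheta=O(E_1)$.

\medskip
\noindent\emph{Step 4: the velocities.}
Now \eqref{l2} gives $\partial_\alpha N_\pm=O(E_0)$, and by \eqref{l6} and
\eqref{l4} the functions
\[
F_0:=\rho_+X_+N_++\rho_-X_-N_-,\qquad F_1:=X_-N_+-X_+N_-
\]
are $O(E_1)$. Up to multiples of $\partial_\alpha N_\mp$, we have
\[
\Delta N_+=X_+F_0+\rho_-X_-F_1,\qquad \Delta N_-=X_-F_0-\rho_+X_+F_1 .
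\]
Hence $\Delta N_\pm=O(E_0)$. The commutator of $\partial^\mu$ and $\Delta$ is
bounded from $E_1$ to $L^2$ when $|\mu|\leq8$. Lemma \ref{maximal} in Appendix C,
applied to $\partial^\mu N_\pm$, gives $N_\pm=O(E_2)$. Finally $T_\pm=O(E_2)$ by
\eqref{TN}.
\end{proof}

\subsection{Analyticity in time}

Fix $\delta$ as in Lemma \ref{key}, and then $\chi$ and $\tilde\chi$. To deal with
tangential displacements we pass to Alinhac's good unknowns \cite{Alinhac}. The
system \eqref{sys} is invariant under changes of parameter. Differentiating this
invariance, see \eqref{newb}, we find that $\cL$ annihilates
\[
V^\zeta:=\big(\zeta z_\alpha,\ \zeta\theta_\alpha,\ \zeta\partial_\alpha u_\pm,\
\zeta\partial_\alpha b_\pm-X_\pm\zeta\big)
\]
for every real $\zeta\in E_2$.

Given $V\in\cE$, take $\zeta=\Re(\dot z/z_\alpha)$. Then
$V-V^\zeta=(\eta n,\vartheta,v_\pm,\beta_\pm)$ with $\eta$ real, and Lemma \ref{key}
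bounds the norm of $V-V^\zeta$ by $C\|\cL V\|$. By \eqref{gauge} we have on $\Gamma$
\[
\zeta\,(\partial_\alpha\gamma)\,\tau=v_--v_+,\qquad
X_+\zeta=\beta_++\zeta\,\partial_\alpha b_+ .
\]
Since $\partial_\alpha\gamma\neq0$ on $\Gamma$, Lemma \ref{spaces}(iii) bounds
$\zeta|_\Gamma$ in $H^{8+3/4}$ and $X_+\zeta|_\Gamma$ in $H^{8+1/4}$ by
$C\|\cL V\|$. The last condition in \eqref{gauge} then gives
$\|\zeta\|_{E_2}\leq C\|\cL V\|$. We have proved that
\[
\|V\|_\cE\leq C\|D_VG(0,0)V\| .
\]

By \eqref{fam2} and Lemma \ref{implicit}, the map $s\mapsto V_s$ is analytic. We
restrict it to $t=0$, where $\chi=1$, and we rename $s$ as $t$. In the
parametrization $z(t,\phi_t(0,\alpha))$, which we adopt from now on, the map
\begin{equation}\label{time}
t\longmapsto Y(t):=(z,\theta,u_+,u_-)(t,\cdot)
\end{equation}
is analytic near $0$ with values in $H^7(\T)$. (When $z$ or $\theta$ is not
periodic, we subtract its value at $t=0$.) By \eqref{jet} the curves
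$t\mapsto z(t,\alpha_j)$ have not changed, so that $b_\pm=c_j$ on $\Gamma_j$ still
holds. As $b_+\neq b_-$ elsewhere,
\begin{equation}\label{nonchar}
\rho_+b_+^2+\rho_-b_-^2>0\quad\text{everywhere}.
\end{equation}

\subsection{From time to space}

Inequality \eqref{nonchar} allows us to solve the equations for the derivatives in
space. Let $K:=\partial_\ell\theta$ and $q_\pm:=\partial_\ell u_\pm$, and put
$B_\pm:=\Re(e^{-i\theta}(u_\pm-z_t))=b_\pm|z_\alpha|$. The function
$e^{-i\theta}\bar q_\pm$ is the trace of the complex derivative of $\bar u$. Hence,
in any parametrization, \eqref{s2}, \eqref{s3} and holomorphy give
\begin{align*}
&\Im(e^{-i\theta}q_\pm)-B_\pm K=\theta_t,\\
&\Re\big(e^{-i\theta}[\rho Bq]\big)
 =-\Re\big(e^{-i\theta}[\rho(\partial_tu-\bg)]\big),\\
&\cC_z(e^{-i\theta}\bar q_+)=0,\qquad(\cC_z+1)(e^{-i\theta}\bar q_-)=0 .
\end{align*}
We regard these as equations in $H^7(\T)$ for $(K,q_\pm)\in H^7(\T)$, and we add the
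equation
\[
(K,q_\pm)=|z_\alpha|^{-1}\partial_\alpha(\theta,u_\pm)\quad\text{in }H^6(\T).
\]
The whole is a linear system $\mathcal{M}(K,q_\pm)=f$. By Lemma \ref{cauchy}(ii)
both $\mathcal{M}$ and $f$ depend analytically on $(Y,\partial_tY)\in H^7\times H^7$.

At $t=0$ the operator $\mathcal{M}$ is bounded from below. Indeed, write
$q_\pm=(T_\pm+iN_\pm)\tau$. Modulo terms whose norm in $H^7$ is controlled by the
data and by $\|(K,q_\pm)\|_{H^6}$, we have $N_\pm=B_\pm K$ and
$T_\pm=\pm\cH N_\pm$, and therefore $(\rho_+B_+^2+\rho_-B_-^2)\cH K=0$. It remains
to use \eqref{nonchar} and the added equation.

The spaces are Hilbert spaces, so this operator has a bounded left inverse
$\Lambda$. For nearby values of $(Y,\partial_tY)$ we get
$(K,q_\pm)=(\Lambda\mathcal{M})^{-1}\Lambda f$. Together with
$\partial_\ell z=e^{i\theta}$ this gives
\begin{equation}\label{CK}
\partial_\ell Y=F(Y,\partial_tY),
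\end{equation}
where $F$ is analytic from a neighborhood of $(Y,\partial_tY)(0)$ in
$H^7\times H^7$ to $H^7$. Equation \eqref{CK} holds for every smooth
parametrization of the solution that stays in this neighborhood.

Let $Y(t,r)$ be the composition of $Y(t)$ with the flow of $\partial_\ell$ at time
$r$. It is smooth in $(t,r)$ with values in $H^7$, and by \eqref{CK} it solves
$\partial_rY=F(Y,\partial_tY)$ near the origin. By \eqref{time} and Lemma
\ref{majorant} in Appendix A,
\[
|\partial_t^i\partial_r^jY(t,0)(\alpha)|\leq C^{1+i+j}\,i!\,j!
\]
for all $i,j$, uniformly in $\alpha$ and in small $t$.

For fixed $\alpha$ the variables $(t,r)$ are coordinates on the interface, with
$|\partial_rz|=1$, and the points where $r=0$ cover the interface as $\alpha$
varies. Near any of its points, write the interface as a graph over its tangent
direction. The Taylor series of the graph and of $u_\pm$ at the neighboring points
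are obtained from the series above by inversion and composition, with a Jacobian
bounded away from zero. They therefore satisfy uniform bounds of the same kind. A
smooth function with such bounds is analytic, and Theorem \ref{global} is proved.

\section*{APPENDIX A}

This appendix contains two forms of Cauchy's method of majorants. In the first one
the linearized operator need not be onto.

\begin{Lemma}\label{implicit}
Let $\cE$ and $\mathcal{F}$ be real Banach spaces, and let $G$ be analytic from a
neighborhood of the origin in $\R\times\cE$ to $\mathcal{F}$. Assume that
$\|V\|\leq C\|D_VG(0,0)V\|$ for all $V$. If $s\mapsto V_s$ is continuous, $V_0=0$
and $G(s,V_s)=0$, then $s\mapsto V_s$ is analytic near $0$.
\end{Lemma}

\begin{proof}
The lower bound persists near the origin. Subtracting the equations at $s$ and
$s'$ gives
\[
L(s,s')(V_{s'}-V_s)=-(s'-s)M(s,s'),
\]
where $L$ and $M$ are the averages of $D_VG$ and $\partial_sG$ on a segment. The
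difference quotients are thus bounded, and their images by $L(s,s)$ converge as
$s'\to s$. By the lower bound they converge too. Hence $V$ is $C^1$ and
$D_VG\,V'=-\partial_sG$. Repeating the argument on this linear equation shows that
$V$ is $C^\infty$.

For small $s_0$ the multilinear Taylor coefficients of $G$ at $(s_0,V_{s_0})$ of
order $k\geq1$ have norm at most $A^k$, with $A$ independent of $s_0$. We identify
the powers of $s-s_0$ in the equation and use the lower bound. By induction,
$\|V^{(k)}(s_0)\|/k!$ is at most the $k$-th Taylor coefficient of the solution of
\[
y=2C\Big(As+\sum_{k\geq2}A^k(s+y)^k\Big),\qquad y(0)=0 .
\]
This solution is analytic by the scalar implicit function theorem.
\end{proof}

\begin{Lemma}\label{majorant}
Let $Y(t,r)$ be smooth near the origin of $\R^2$, with values in a Banach space.
Assume that $\partial_rY=F(Y,\partial_tY)$, where $F$ is analytic near
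$(Y,\partial_tY)(0,0)$, and that $Y(\cdot,0)$ is analytic. Then
$\|\partial_t^i\partial_r^jY(t,0)\|\leq C^{1+i+j}i!\,j!$ for all $i,j$ and all small
$t$.
\end{Lemma}

\begin{proof}
The equation expresses $\partial_t^i\partial_r^jY(t,0)$ as a universal sum, with
nonnegative coefficients, of multilinear expressions in the derivatives of $F$ and
of $Y(\cdot,0)$. Its norm is therefore at most the corresponding derivative for a
scalar problem in which $F$ and $Y(\cdot,0)$ are replaced by majorant series. These
can be chosen independently of small $t$. The scalar problem has an analytic
solution by the Cauchy--Kovalevskaya theorem.
\end{proof}

\section*{APPENDIX B}

We gather here the properties of the Cauchy integral that were used above.

\begin{Lemma}\label{cauchy}
Let $(Z_0,w_0)$ be smooth, with $Z_0$ a Jordan curve.
\begin{enumerate}[(i).]
\item Near $Z_0$, the map $Z\mapsto\cC_Z$ is bounded and analytic from
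$C^{1,\sigma}(\T)$ to the space of bounded operators on $C^{0,\sigma}(\T)$.
\item Near $(Z_0,w_0)$, the map $(Z,w)\mapsto\cC_Zw$ is analytic from $H^7(\T)^2$ to
$H^7(\T)$.
\item If $(Z_0,w_0)$ also depends smoothly on $t$, then
$(\dot z,\dot w)\mapsto\cC_{Z_0+\dot z}(w_0+\dot w)-\cC_{Z_0}w_0$ is analytic from a
neighborhood of $0$ in $E_2^2$ to $E_2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The value of $\cC_Zw$ at a point is holomorphic in $(Z,w)$, so it suffices to prove
local boundedness. For (i) this is the Plemelj--Privalov theorem \cite{Mus}, whose
constant depends only on the $C^{1,\sigma}$ norm and on the chord-arc constant of
$Z$.

Write $U=(Z,w)$ and $\cC(U)=\cC_Zw$. An integration by parts gives
\[
D\cC(U)(\dot z,\dot w)=\cC_Z\dot w-\frac1{2\pi i}\int_\T
\frac{\dot z(\alpha')-\dot z(\alpha)}{Z(\alpha')-Z(\alpha)}\,w'(\alpha')\,d\alpha' .
\]
For $U$ in a neighborhood of $(Z_0,w_0)$ in $C^2$, the kernels that occur here
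differ from bounded multiples of the kernel of $\cH$ by bounded functions. Hence
$D\cC(U)$ is uniformly bounded on $L^2$. By Cauchy's inequalities in the space
$C^2$,
\[
\|D^l\cC(U)(U_1,\dots,U_l)\|_{L^2}\leq C_l\|U_1\|_{L^2}\prod_{i\geq2}\|U_i\|_{C^2}.
\]

Now $\cC$ acts at fixed time and commutes with changes of parameter. Therefore
$X\cC(U)=D\cC(U)(XU)$ when $X$ is one of $\partial_t$, $\partial_\alpha$, $X_\pm$.
We iterate this with $\partial_t$ and $\partial_\alpha$, at most $8$ times on
$J\times\T$ or $7$ times on $\T$. In each term all the arguments but one carry at
most half of the derivatives, and are in $C^2$ by Sobolev's embedding. Thus $\cC$ is
locally bounded, hence analytic, on $H^7(\T)$ and on $H^8(J\times\T)$. Finally
\[
XX'\cC(U)=D^2\cC(U)(XU,X'U)+D\cC(U)(XX'U)
\]
for $X,X'\in\{X_+,X_-\}$, and in case (iii) all the arguments are in
$H^8(J\times\T)$.
\end{proof}

\begin{Lemma}\label{transmission}
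For a smooth solution, at each small time $t$, and with all norms taken in
$H^{-2}(\T)$,
\[
\|f_+\|+\|f_-\|\leq C\big(\|\cC_z\bar f_+\|+\|\cC_z\bar f_-+\bar f_-\|
+\|\Re(\bar\tau[\rho f])\|+\|\Im(\bar\tau[f])\|\big).
\]
\end{Lemma}

\begin{proof}
By continuity it suffices to consider $t=0$. Write $f_\pm=(T_\pm+iN_\pm)\tau$.
Modulo the right hand side and smoothing terms we have $T_\pm=\pm\cH N_\pm$,
$N_+=N_-$ and $(\rho_++\rho_-)\cH N_+=0$. So the estimate holds with
$\|f_\pm\|_{H^{-3}}$ added on the right, and the elements of the kernel are smooth.
By compactness we only have to show that the kernel is trivial.

In the kernel, $\bar f_\pm$ are traces of bounded holomorphic functions in
$\Omega_\pm$, the second of which vanishes at infinity. Then $\int\bar f_+\,dz=0$ in
the closed case, and $\int\bar f_-\,dz=0$ in the periodic case. The two jump
conditions show that the other integral vanishes as well. Hence
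$f_\pm=\nabla\varphi_\pm$, where $\varphi_\pm$ are bounded harmonic functions of
finite energy (per period in the periodic case). On the interface $[\rho\varphi]$
is constant and $[\partial_n\varphi]=0$, and the total flux is zero. Green's
formula gives $\sum\rho_\pm\int_{\Omega_\pm}|\nabla\varphi_\pm|^2=0$.
\end{proof}

\section*{APPENDIX C}

We prove the two estimates used in Lemma \ref{key}. The notation is that of its
proof, and $\|\cdot\|$ is the norm of $L^2$.

\begin{Lemma}\label{subell}
If the zeros of $\gamma(0,\cdot)$ are nondegenerate, there is $\delta_0>0$ such that
\[
\|f\|_{S_1}\leq C\big(\|Pf\|_{S_1^*}+\|f\|\big)
\qquad\text{for all } f\in C_c^\infty((-\delta_0,\delta_0)\times\T).
\]
\end{Lemma}

\begin{proof}
The commutator of $P$ with a smooth function is bounded from $L^2$ to $S_1^*$, so we
may localize in $\alpha$. If $f$ is supported away from $\Gamma$, then
\[
c\|f\|_{H^1}^2\leq\sum\rho_\pm\|X_\pm f\|^2+\|f\|^2
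\leq\Re\langle Pf,f\rangle+C\|f\|_{H^1}\|f\|,
\]
and the estimate follows.

Suppose now that $f$ is supported within distance $\eps$ of $(0,\alpha_j)$. Let
$k_\pm$ and $a_0$ be the values of $e_\pm$ and $a/|z_\alpha|$ at this point, and
define on $\R^2$
\[
Q:=-\sum\rho_\pm(\partial_x-k_\pm x\partial_y)^2,\qquad P_0:=Q-a_0|D_y| .
\]
Since $k_+\neq k_-$, the norm $\|\varphi\|_Q:=\|(1+Q)^{1/2}\varphi\|$ is equivalent
to $\|\varphi\|+\|\partial_x\varphi\|+\|x\partial_y\varphi\|$. We claim that
\begin{equation}\label{compare}
|\langle P_0f,\varphi\rangle|
\leq\big(C\|Pf\|_{S_1^*}+C\eps\|f\|_Q+C_\eps\|f\|\big)\|\varphi\|_Q .
\end{equation}

To see this, test $Pf$ against $\chi_2\varphi$, where $\chi_2$ is a cut-off function
independent of $\eps$ and equal to $1$ near the support of $f$. On this support, by
\eqref{grushin}, $X_\pm$ differs from $\partial_x-k_\pm x\partial_y$ by a
combination of $\partial_x$ and $x\partial_y$ with coefficients $O(\eps)$. The terms
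containing the divergence of $X_\pm$ are bounded by $C\|f\|\|\varphi\|_Q$ after one
more integration by parts. For the nonlocal term we make three observations.
\begin{enumerate}[(i).]
\item Modulo $C\|f\|$ in $L^2$, we may replace $\partial_\ell\cH(af)$ by
$|D_\alpha|(af/|z_\alpha|)$, use the operator $|D_\alpha|$ of the real line, and
commute $\chi_2$ with $|D_\alpha|$ or $|D_y|$.
\item The norm of $(a/|z_\alpha|-a_0)f$ in $H^{1/2}$ is at most
$C\eps\|f\|_{H^{1/2}}+C_\eps\|f\|$, and the norm of $H^{1/2}$ is controlled by
$\|\cdot\|_Q$.
\item Since $D_\alpha=c_j(D_x-D_y)$, we have
$\|(|D_\alpha|-|D_y|)\varphi\|\leq\|\partial_x\varphi\|$.
\end{enumerate}
This proves \eqref{compare}.

Take the Fourier transform in $y$, with dual variable $\lambda\neq0$. After
conjugation by $\exp(i\bar k\lambda x^2/2)$, where
$\bar k:=(\rho_+k_++\rho_-k_-)/(\rho_++\rho_-)$, the operator $Q$ becomes
\[
-(\rho_++\rho_-)\partial_x^2+\frac{\rho_+\rho_-}{\rho_++\rho_-}(k_+-k_-)^2\lambda^2x^2 .
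\]
By \eqref{grushin} its eigenvalues are
$(2l+1)\sqrt{\rho_+\rho_-}\,|D_t\gamma|\,|\lambda|/|z_\alpha|$, for $l\geq0$. The
ratio of the corresponding eigenvalues of $P_0$ and $Q$ is
\[
1-\frac{a}{(2l+1)\sqrt{\rho_+\rho_-}\,|D_t\gamma|}.
\]
It never vanishes, by Definition \ref{nondeg}, and it tends to $1$ as $l\to\infty$.
Hence $|P_0|\geq cQ$. We choose $\varphi=\sgn(P_0)f$ in \eqref{compare}. Then
$\|\varphi\|_Q=\|f\|_Q$ and $\langle P_0f,\varphi\rangle\geq c(\|f\|_Q^2-\|f\|^2)$.
The estimate follows when $\eps$ is small enough.
\end{proof}

\begin{Lemma}\label{maximal}
For all $f\in C_c^\infty(J\times\T)$,
\[
\|f\|_{S_2}\leq C\big(\|\Delta f\|+\|\partial_\alpha f\|+\|f\|_{S_1}\big).
\]
\end{Lemma}

\begin{proof}
We may assume that $f$ is real. The bracket of $X_+$ and $X_-$ is a multiple of
$\partial_\alpha$, and so is its own bracket with $X_+$. Integrating by parts, we
get
\[
\big|\langle X_+^2f,X_-^2f\rangle-\|X_-X_+f\|^2\big|
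\leq C\big(\|\partial_\alpha f\|+\|f\|_{S_1}\big)\|f\|_{S_2}.
\]
It remains to expand $\|\Delta f\|^2$ and to use
$\|X_+X_-f\|\leq\|X_-X_+f\|+C\|\partial_\alpha f\|$.
\end{proof}

\end{document}
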